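\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Fox colorings and closed incompressible surfaces]{Fox colorings and closed incompressible surfaces in the complements of recursively alternating knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Real Fox colorings assign a slope to every 2-string tangle. Starting from the trivial tangle, we repeatedly insert tangles into diagrams so that their slopes alternate, allowing an arbitrary homeomorphism after each step. We call a link recursively alternating if it is a union of two such tangles, or is obtained by inserting them into a toroidally alternating diagram. Algebraically alternating links, toroidally alternating links and unions of two alternating tangles are examples.

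The complement of such a link contains a closed incompressible and meridionally incompressible surface exactly when the determinant is zero. The surface is unique exactly when the nullity $\nu$ is one, and then its genus is read off from a coloring. The same formula detects spheres and tori for every $\nu$. A non-split link with $\nu\ge1$ has at most $2\nu-1$ disjoint non-isotopic surfaces of this kind, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Menasco's meridian lemma says that closed incompressible surfaces in the complement of an alternating knot are meridionally compressible (\cite{M}).
The same conclusion was reached by Oertel for Montesinos knots (\cite{Oe}), by Lozano and Przytycki for 3-braid knots (\cite{LP}), by Adams et al.\ for almost alternating knots (\cite{AB}), and by Adams for toroidally alternating knots (\cite{A}).
Eudave-Mu\~noz and Neumann-Coto proved that a meridionally incompressible surface meets an alternating tangle in copies of a single surface, and deduced the lemma for knots made of two alternating tangles (\cite{EN}).
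Versions under hypotheses of a different kind are due to Howie and Purcell (\cite{HP}) and to Riley and Taylor (\cite{RT}).

For links the lemma can fail, and one wants to know when it does.
Tsukamoto gave a criterion for almost alternating links to be non-split (\cite{Ts}).
Ozawa defined the slope of an algebraic tangle, related it to the fraction of Krebes (\cite{K}), and used it to define algebraically alternating links.
For these he decided when there is a closed incompressible and meridionally incompressible surface, and when there is such a sphere or torus (\cite[Theorem 1.1]{Oz}).

In this paper we answer these three questions for one class that contains Ozawa's, Adams's, and that of Eudave-Mu\~noz and Neumann-Coto.
We also decide when the surface is unique, compute its genus in that case, and find the optimal bound on the number of disjoint surfaces.
As far as we know, the last three results are new even for algebraically alternating links.

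The normal position that we use is Menasco's, with tangles in place of crossings as in \cite{Oz}, and on a torus as in \cite{A}.
That the intersection arcs in an alternating tangle all separate two particular ends was observed in \cite[Lemma 1]{EN}.
Our main step is to regard the tree dual to the surface as a set of colors, and to extract Fox colorings from it.

\subsection{Colorings and recursively alternating tangles}

A connected closed surface $F$ in the complement of a link $K\subset S^3$ is {\em m-essential} if it is incompressible and there is no disk $D$ with $D\cap F=\partial D$ that meets $K$ transversely in one point.
This excludes boundary-parallel tori. A sphere is m-essential when it splits $K$.

A {\em tangle} $(B,T)$ is a ball with two properly embedded arcs and possibly some loops.
A {\em coloring} of a link or tangle is a homomorphism $\rho$ from the fundamental group of its complement to $\mathrm{Isom}(\R)$ that sends each meridian to a reflection.
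The center of the reflection is the {\em color} of the meridian.
On a diagram, this is a Fox coloring by real numbers.
A coloring is {\em integral} if all colors are integers, and {\em primitive} if moreover their differences generate $\Z$.
The colorings form a vector space. Its quotient by the constant colorings is $H^1(\Sigma;\R)$, where $\Sigma$ is the double branched cover.
The {\em nullity} of a link is $\nu(K)=b_1(\Sigma)$.
It is zero if and only if $\det K\ne0$, and so it is zero for knots.

Identify $(\partial B,\partial T)$ with the quotient of $(\R^2,\Z^2)$ by the group generated by the half-turns about lattice points.
A coloring of $T$ restricts to an affine function $\ell$ on $\R^2$, its {\em boundary function}: the meridian given by the half-turn about $z$ has color $\ell(z)$.
The image of $H^1(\Sigma;\R)$ in $H^1(\partial\Sigma;\R)$ is a rational line.
Hence the boundary functions are exactly the affine functions that are constant in one rational direction, which we call the {\em slope} of $T$.
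For rational tangles this is the coloring fraction of \cite{KL}.
Slopes add under tangle sum, with $\infty+s=\infty$, and rotation sends $s$ to $-1/s$.
So for algebraic tangles this is the slope of \cite{Oz}.

Let $S\subset S^3$ be a sphere or a Heegaard torus.
Let $\Gamma\subset S$ be a connected 4-valent graph that is {\em cellular}, meaning that its complementary regions are disks.
Inserting a tangle $(B_v,T_v)$ at each vertex $v$ gives a {\em Conway diagram} of a link.
If $S$ is a sphere and one of the balls is deleted rather than filled, we get a Conway diagram of a tangle.
We identify the upper hemisphere of $\partial B_v$ with the unit square in $\R^2$.

Following \cite{Oz}, we form the {\em basic diagram} as follows.
If the slope of $T_v$ is parallel to two sides of the square, we call $v$ {\em degenerate} and replace $T_v$ by these two sides.
Otherwise we replace $T_v$ by a crossing whose understrand joins the two vertices of the square at which a nonconstant boundary function is largest and smallest.

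The {\em recursively alternating tangles} form the smallest class with the following two properties.
\begin{enumerate}
\item It is closed under homeomorphisms of pairs, which need not fix $\partial B$.
\item It contains every tangle with a Conway diagram whose inserted tangles, if any, are in the class, and whose basic diagram is alternating.
\end{enumerate}

The class contains the trivial tangle, hence all rational tangles and all alternating tangles.
It is also closed under sums.
Indeed, if $[2n]$ denotes $2n$ horizontal half-twists, then $T_i+[2n]$ is homeomorphic to $T_i$, and by flypes $(T_1+[2n])+(T_2+[2n])$ is homeomorphic to $T_1+T_2$.
For large $n$ both summands have slope in $(0,\infty]$, so the basic diagram is alternating.
Thus all algebraic tangles are recursively alternating.

\subsection{Recursively alternating knots and links}

We call a knot or link {\em recursively alternating} if it is of one of the following types.
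\begin{enumerate}
\item[(I)] It is the union of two recursively alternating tangles, glued in any way.
\item[(II)] It has a Conway diagram on a Heegaard torus whose tangles are recursively alternating and whose basic diagram is alternating and cellular.
\end{enumerate}
Type I contains the unions of two alternating tangles.
It contains the algebraically alternating links, as one sees by cutting off one vertex, and at that vertex the sign condition is not even needed.
Type II contains the toroidally alternating links.

Fix one way of building $K$ from the definition.
The boundaries of all the tangles used, which we call {\em the spheres}, cut $S^3$ into {\em pieces}.
Each tangle contributes a {\em planar piece}, bounded by its own {\em outer sphere} and by the {\em inner spheres} of the tangles inserted in it.
In type II there is also one {\em toroidal piece}.
The {\em top} is the common sphere of the two tangles in type I, and the toroidal piece in type II.
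The projection surface cuts each piece $P$ into an upper half $H_+$ and a lower half $H_-$, which are balls or solid tori.

Let $\rho$ be a coloring of $K$.
For a sphere $Q\subset\partial P$, let $w_P(Q)$ be the largest difference between the colors of the four edges at $Q$, read with meridians based in $H_+$.
If $P$ is planar, let $u_\pm$ be the largest difference between the colors of any two edges of $P$, read from $H_\pm$.
If $P$ is toroidal, the core of $H_\pm$ acts on $\R$ by a translation (Lemma \ref{nullity}), and we let $u_\pm$ be its length.
Put
\[
\chi_P(\rho)=u_++u_--\sum_{Q\subset\partial P}w_P(Q),\qquad \chi(\rho)=\sum_P\chi_P(\rho).
\]
This is a piecewise linear function of $\rho$.
Applying $x\mapsto\lambda x+\mu$ to all colors multiplies each $\chi_P$ by $|\lambda|$.

\begin{theorem}\label{main}
Let $K$ be a recursively alternating knot or link of nullity $\nu$.
\begin{enumerate}
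\item $S^3-K$ contains an m-essential closed surface if and only if $\det K=0$.
\item It contains exactly one, up to isotopy, if and only if $\nu=1$.
In that case the Euler characteristic of the surface is $\chi(\rho)$, where $\rho$ is a primitive coloring.
\item $K$ is split if and only if $\chi(\rho)>0$ for some integral coloring $\rho$.
\item If $K$ is non-split, then $S^3-K$ contains an m-essential torus if and only if $\chi(\rho)=0$ for some nonconstant integral coloring $\rho$.
\item If $K$ is non-split and $\nu\ge1$, then any family of disjoint, pairwise non-isotopic m-essential closed surfaces has at most $2\nu-1$ members.
For each $\nu\ge1$ some non-split algebraic link attains this bound.
\end{enumerate}
\end{theorem}

For $\nu\ge2$ the proof gives a normal form for m-essential surfaces, but we do not decide which surfaces in normal form are incompressible.

\begin{corollary}
Let $K$ be a recursively alternating knot, or such a link with $\det K\neq0$.
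Then every closed incompressible surface in $S^3-K$ is meridionally compressible.
If $K$ is hyperbolic, its complement has no closed embedded totally geodesic surface.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main} (1).
A meridional compression gives a parabolic element in the surface group, which a closed totally geodesic surface does not have.
\end{proof}

For two classical families we obtain a complete classification.
Given a coloring and a crossing $c$, let $n_c$ be the distance between the color of the overarc and that of either underarc.

\begin{corollary}\label{classical}
Suppose that $K$ has a cellular alternating diagram on a Heegaard torus, or a connected diagram on $S^2$ that becomes alternating when one crossing $d$ is changed.
Then $S^3-K$ contains no m-essential closed surface if $\det K\ne0$, and exactly one if $\det K=0$.
In terms of a primitive coloring, its Euler characteristic is, respectively,
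\[
u_++u_--\sum_c n_c\qquad\text{or}\qquad 3n_d-\sum_{c\ne d}n_c .
\]
\end{corollary}

\begin{proof}
In the second case, regard $K$ as the union of the crossing $d$ and the complementary tangle.
In both cases $\nu\le1$ by Lemma \ref{nullity}.
A crossing $c$ is homeomorphic to the trivial tangle, whose piece has $\chi_P=n_c$, and its sphere has $w_P=2n_c$ in the surrounding piece.
In the second case that piece has $u_\pm=2n_d$ by Lemma \ref{maximum}.
\end{proof}

\begin{example}
Consider the pretzel link $P(p_1,\dots,p_m,-1)$ with $p_i\ge2$ and $\sum1/p_i=1$, and let $N$ be the least common multiple of the $p_i$.
A primitive coloring has $n_d=N$, and $n_c=N/p_i$ in the $i$th column.
So the unique m-essential closed surface has Euler characteristic $(3-m)N$.
For $m=3$ these are Oertel's tori (\cite{Oe}).
\end{example}

\begin{example}
Theorem \ref{main} (1) fails under each of the following relaxations.

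(a) {\em Two exceptional vertices in a planar diagram.}
A Whitehead double of the trefoil has a diagram that becomes alternating after two crossing changes (\cite{AB}, see \cite[Example 2.10]{RT}).
Its companion torus is m-essential.

(b) {\em A Heegaard surface of genus two.}
The Turaev surface of that diagram has genus at most two.
It is a Heegaard surface on which the knot is alternating and cellular (\cite{DF}).

(c) {\em A non-cellular basic diagram.}
Draw the closed 2-braid $\sigma_1^3$ along a $(2,3)$-curve on the Heegaard torus.
This is an alternating diagram of a cable knot, whose companion torus is m-essential.
\end{example}

\section{Colorings and normal surfaces}

In each piece, the four points of $K$ cut the equator of a sphere into four {\em sides}.
The edges of $\Gamma$ and the sides bound the {\em faces} of the piece.
A sphere has two equators, one from each adjacent piece.
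Every homeomorphism of the four-punctured sphere is isotopic to an affine one, so we assume that both equators come from lattice parallelograms in the same plane $\R^2$.
Seen from below, a basic diagram is the same diagram with over and under exchanged.
So what we prove about colorings from above also holds from below.

\subsection{The maximum principle}

Consider an alternating diagram of a tangle, or an alternating diagram on a closed surface.
By its {\em components} we mean those of the underlying graph. A component is {\em closed} if it has no endpoints.
An edge is an {\em exit} if it is not a crossingless circle and it is not over at any crossing.
Counting over and under ends shows that a component with $2j$ endpoints has $j$ exits, each containing an endpoint.
In particular a tangle diagram has two exits.

Let $Y$ be a simplicial tree or $\R$.
We call a function from the edges to $Y$ {\em balanced} if, at each crossing, either the four values are equal, or both over values lie in the interior of the segment joining the two under values.
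The next lemma is the familiar extremal argument for colorings of alternating diagrams, with values in a tree.

\begin{lemma}\label{maximum}
\begin{enumerate}
\item Let $A$ be a non-empty set of edges. Suppose that whenever an edge of $A$ is over at a crossing, all edges at that crossing are in $A$.
Then $A$ contains an exit or all edges of a closed component.
\item A balanced function is constant on each closed component.
Its values on the other components lie in the segment joining its values on the two exits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $A$ contains no exit and no crossingless circle.
Let $V$ be the set of crossings at which an edge of $A$ is over.
Each edge of $A$ has exactly one over end, so $|A|=2|V|$.
The $2|V|$ under ends at $V$ belong to different edges of $A$.
Hence every edge of $A$ has both ends in $V$, and $A$ is a union of closed components.

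(2) Let $y$ be an extreme point of the convex hull of the values on one component.
The edges of that component with value $y$ satisfy the hypothesis of (1).
So either $y$ is the value of an exit, or the component is closed and all its values are $y$.
\end{proof}

By the Wirtinger presentation, a coloring of a planar piece is a real function on the edges of $\Gamma$ whose four values at each sphere are those of an affine function at the vertices of the square.
Call it {\em admissible} if at each inner sphere this is a boundary function of the inserted tangle.
Equivalently, the coloring extends over the inserted tangles.
An admissible function defines a balanced function on the basic diagram.

Let $k(P)$ be the number of closed components of the basic diagram of a planar piece $P$.
Let $\varepsilon$ be the dimension of the space of restrictions to the top of colorings of $K$, modulo constants.

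\begin{lemma}\label{nullity}
We have $\varepsilon\le1$ and $\nu(K)=\varepsilon+\sum_Pk(P)$.
In type I, $\varepsilon=1$ if and only if the two tangles have the same slope on their common sphere.
In type II, a coloring sends the cores of $H_\pm$ to translations, and both are nontrivial unless the coloring is constant on the top.
\end{lemma}

\begin{proof}
Let $\nu(T)$ be the dimension of the space of colorings of $T$ with boundary function zero.
Let $P$ be the piece of $T$, with inserted tangles $T_v$.
By Lemma \ref{maximum}, the admissible functions that vanish at the outer sphere are exactly the functions that are constant on each closed component and zero on the others.
Hence $\nu(T)=k(P)+\sum\nu(T_v)$.
Likewise $\nu(K)$ is $\varepsilon$ plus the sum of $\nu(T)$ over the tangles adjacent to the top.
This gives the formula. The assertion for type I follows from the definition of slope.

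In type II, direct each edge of the basic diagram from its under end to its over end.
The boundary of each complementary disk is then directed clockwise or counterclockwise, and this gives a checkerboard shading.
So $K$ is null-homologous mod $2$ in the complement of the two cores, and each core has even linking number with $K$.
It therefore acts by a translation.
If this translation is trivial, the colors read from that side define a balanced function on the basic diagram, which is constant by Lemma \ref{maximum}.
The translation depends linearly on the coloring, so $\varepsilon\le1$.
\end{proof}

The same count applies to an algebraically alternating diagram.
It shows that $\nu>0$ exactly when the basic diagram is disconnected or some inserted tangle contains a sum of two tangles of slope $\infty$.
So Theorem \ref{main} (1) specializes to \cite[Theorem 1.1 (1)]{Oz}.

\subsection{Surfaces obtained from colorings}

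Call a closed surface in $S^3-K$ {\em even} if all its loops have even linking number with $K$.
An even surface has no meridional compression, and each of its components has two homeomorphic lifts to $\Sigma$.
The covering involution $\iota$ acts as $-1$ on $H^1(\Sigma;\Z)$ and on $H_2(\Sigma;\Q)$, so the two lifts have the same class up to sign.
We call a connected even surface {\em nontrivial} if this class is nonzero.
The following is a standard transversality argument, and it holds for every link.

\begin{lemma}\label{even}
\begin{enumerate}
\item If $S^3-K$ contains a nontrivial even surface $F$ of genus $g$, then it contains an m-essential closed surface of genus at most $g$, and of genus less than $g$ if $F$ is compressible.
\item $S^3-K$ contains at least $\nu(K)$ isotopy classes of m-essential closed surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
A compression of an even surface yields an even surface, and it lifts to a compression in $\Sigma$.
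Compress as far as possible and discard the spheres that bound balls in $S^3-K$.
This writes the class of a lift as a sum of classes of lifts of even m-essential surfaces, and proves (1).

For (2), represent $\alpha\in H^1(\Sigma;\Z)$ by a smooth map $f_0$ to the unit circle, and put $f=f_0\cdot\overline{f_0\circ\iota}$.
Then $f$ represents $2\alpha$, and $f\circ\iota=\bar f$.
For a non-real regular value $z$, the surface $f^{-1}(z)$ is disjoint from its image under $\iota$.
So it is a lift of an even surface, and it is dual to $2\alpha$.
Thus the lifts of even m-essential surfaces span $H_2(\Sigma;\Q)$.
\end{proof}

Let $\ell$ be an affine function with $\ell(\Z^2)\subset\Z$.
The lines $\ell^{-1}(\Z+\frac12)$ project to a family of parallel essential curves on the four-punctured sphere, which we call {\em standard}.
There are $n$ curves if the linear part of $\ell$ is $n$ times a primitive one.
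Every family of disjoint essential curves is isotopic to a standard one, and a standard family determines $\ell$ up to $\ell\mapsto\pm\ell+m$ with $m\in\Z$.

Now let $K$ be recursively alternating, and let $\rho$ be an integral coloring.
Consider the flat $\R$-bundle over $S^3-K$ with holonomy $\rho$.
The boundary functions form a section over the spheres.
Extend it generically over each face, so that it tends to the color of each edge along that edge.
Take the set where the section has half-integer values, discard the circles contained in faces, and call the remaining graph $G$.

The holonomy of a loop in $G$ fixes a half-integer.
The image of $\rho$ consists of translations and of reflections about integers, so this holonomy is trivial.
By Lemma \ref{nullity}, the curves $G\cap\partial H_\pm$ are therefore null-homotopic in $H_\pm$, also in the toroidal piece.
Capping them with disjoint disks gives an even closed surface, which we call a {\em level surface} of $\rho$.

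Suppose that a surface $F$ meets the spheres in standard curves, the faces in arcs, and $H_\pm$ in disks.
Let $d_\pm$ be the number of disks in $H_\pm$, and let $w(Q)$ be the number of arcs in the upper hemisphere of $Q$.
The faces of $P$ contain $\sum w(Q)$ arcs in all, so
\begin{equation}\label{euler}
\chi(F\cap P)=d_++d_--\sum_{Q\subset\partial P}w(Q),\qquad \chi(F)=\sum_P\chi(F\cap P).
\end{equation}

\begin{lemma}\label{level}
Let $F$ be a level surface of a nonconstant integral coloring $\rho$.
Then $F$ is non-empty, its components are nontrivial, and $\chi(F\cap P)\ge\chi_P(\rho)$ for each piece $P$.
\end{lemma}

\begin{proof}
The graphs $\Gamma$ are connected, so some boundary function is nonconstant and $F\neq\emptyset$.
We have $w(Q)=w_P(Q)$.
In a planar piece, each half-integer between the extreme colors is a value of the section on some hemisphere, so $d_\pm\ge u_\pm$.
In the toroidal piece, suppose that $u_\pm>0$.
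Then each half-integer is such a value in the universal cover of $H_\pm$, and the deck group shifts values by multiples of $u_\pm$.
So again $d_\pm\ge u_\pm$, and \eqref{euler} gives the inequality.

Over the double cover the bundle is oriented.
The direction in which the section increases coorients the preimage of $F$ along the preimage of $G$, and hence everywhere.
A component of $F$ meets some sphere.
Its preimage meets the torus covering that sphere in a non-empty family of parallel essential curves, all cooriented by $d\ell$.
So it has nonzero intersection number with a curve on that torus.
\end{proof}

\subsection{Normal position}

Let $\mathcal S$ be a non-empty set of surfaces of one of two kinds:
all m-essential closed surfaces of a given genus in $S^3-K$; or, when $K$ is non-split, the isotopy class of a disjoint union of m-essential closed surfaces.
Both kinds have the following property.

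\begin{enumerate}
\item[(*)] If $F\in\mathcal S$ and $D\subset S^3-K$ is a disk with $D\cap F=\partial D$, then $\partial D$ bounds a disk $D'\subset F$ such that $(F-D')\cup D\in\mathcal S$.
\end{enumerate}

For the second kind this follows from irreducibility.
For a splitting sphere, one of the two possible results still splits $K$.
For positive genus, suppose that $(F-D')\cup D$ has a compressing or meridionally compressing disk $E$, with $\partial E$ moved off $D$.
The circles of $E\cap D'$ have linking number zero with $K$, so they bound disks in $E-K$.
Surgery along innermost disks of $D'$ then turns $E$ into a disk of the same kind for $F$, which is impossible.

Suppose that $F$ meets the spheres in standard curves.
A {\em rung} is an arc in a sphere that avoids $K$, meets $F$ exactly in its endpoints, and lifts to an arc in $\R^2$ joining two different lines.
An arc $\alpha\subset\partial H_\pm$ is {\em compressing} if there is a disk $\Delta\subset H_\pm$ with $\Delta\cap\partial H_\pm=\alpha$ such that $\Delta\cap F$ is the complementary arc of $\partial\Delta$.
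We call $F$ {\em normal} if the following conditions hold in every piece.
\begin{enumerate}
\item[(N1)] $F$ meets each sphere in a standard family of curves, possibly empty.
\item[(N2)] $F$ meets each face in arcs joining different sides, and $F\cap H_\pm$ is incompressible in $H_\pm$ and has no closed component.
\item[(N3)] No rung in a hemisphere is compressing in $H_\pm$.
\item[(N4)] No arc in a face joining two different arcs of $F$ is compressing in $H_+$.
\end{enumerate}

\begin{lemma}\label{normal}
$\mathcal S$ contains a normal surface.
\end{lemma}

\begin{proof}
Choose $F\in\mathcal S$ meeting the spheres transversely in the fewest curves.
Suppose that one of them bounds a disk in its sphere with at most one point of $K$.
An innermost such curve contradicts either minimality, by (*), or meridional incompressibility.
So the curves are essential, and an isotopy gives (N1).
Subject to this, minimize the number of circles in the faces.
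By (*), applied to an innermost circle, there are none.

Suppose that $D$ is a compressing disk for $F\cap H_\pm$.
The disk $D'$ of (*) is not contained in $H_\pm$.
Since there are no circles in the faces, $D'$ meets the spheres, and (*) contradicts minimality.
A ball or solid torus in $S^3-K$ contains no m-essential closed surface, so $F\cap H_\pm$ has no closed component.

Next let $\Delta\subset S^3-K$ be a disk that meets the spheres in a rung $\alpha\subset\partial\Delta$ and meets $F$ in the complementary arc of $\partial\Delta$.
An isotopy along $\Delta$ changes the curves by a band move along $\alpha$.
The rung either spans an annulus between two curves, or separates the two punctures of a twice-punctured disk.
In the first case the number of curves drops.
In the second case we get a meridional compression.
So there is no such $\Delta$.
This proves (N3). It also completes (N2), because an outermost arc of a face with both ends on one side would cut off such a disk.

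If (N4) fails, isotope $F$ along the disk $\Delta$.
This replaces two arcs in a face by two arcs, and does not change $F$ on the spheres.
So $F$ is still minimal, and (N1)--(N3) still hold.
The move raises $\chi(F\cap H_+)$ by one.
This number is at most the number of arcs in the faces, which does not change, so the process stops.
\end{proof}

\subsection{The dual tree of a normal surface}

Let $F$ be normal and let $P$ be a piece.
If $P$ is planar, then $F\cap H_+$ consists of disks by (N2).
If $P$ is toroidal, assume for now that it is a non-empty union of meridian disks; we prove this in Lemma \ref{toroidal}.
In that case we pass to the universal cover of $H_+$, and lift the disks, edges, faces and hemispheres.
Let $\tau$ be the tree dual to the disks.
Each edge $e$ of $\Gamma$ lies in one complementary region, and so determines a vertex $c(e)$ of $\tau$.

\begin{lemma}\label{tree}
\begin{enumerate}
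\item The arcs in a hemisphere belong to different disks, which in their natural order form a segment of $\tau$.
\item $\tau$ is the convex hull of the values of $c$.
\item The arcs in a face belong to different disks.
\end{enumerate}
Statements (1) and (2) also hold from below.
\end{lemma}

\begin{proof}
The complementary regions are balls.
So an arc in the boundary of the (lifted) half that meets $F$ only in its endpoints, both on one disk, is compressing.
By (N3) and (N4), the tree dual to the arcs of a hemisphere or face maps to $\tau$ locally injectively, and hence injectively.
This gives (1) and (3).
The ends of the segment in (1) are values of $c$, and every disk meets some hemisphere.
This gives (2).
\end{proof}

Let $P$ be planar.
Let $J\subset\tau$ be the segment given by the outer hemisphere; it is a single vertex if $F$ misses the outer sphere.
Let $h(e)$ be the distance from a chosen end of $J$ to the point of $J$ nearest to $c(e)$.
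A disk that misses the outer sphere is a {\em cut disk}.
For a cut disk $C\subset H_+$, put $1_C(e)=1$ if $C$ separates $c(e)$ from $J$, and $1_C(e)=0$ otherwise.

\begin{lemma}\label{planar}
Let $P$ be the planar piece of a tangle $T$.
\begin{enumerate}
\item The curves of $F$ on the outer sphere have the slope of $T$.
\item $c$ is constant on each closed component of the basic diagram, and it maps the other components into $J$. In particular $\tau=J$ if $k(P)=0$.
\item The functions $h$ and $1_C$ are admissible.
\item $\chi(F\cap P)\le\chi_P(h)+\sum_C\chi_P(1_C)$, summed over the cut disks in $H_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, (1) holds for the inserted tangles.
By Lemma \ref{tree} (1), the four values of $c$ at a sphere lie on a segment.
Their positions on it are the values of the affine function $\ell$ that defines the curves on that sphere.
Hence $c$ is constant along the two strands at each degenerate vertex, and it is a balanced function on the basic diagram.
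The values of the exits lie in $J$, so (2) follows from Lemma \ref{maximum} and Lemma \ref{tree} (2).

By (2), the segment of a non-degenerate vertex is a point or lies in $J$.
At such a vertex $h$ equals $\pm\ell$ plus a constant, and $1_C$ is constant.
At a degenerate vertex both functions are constant along the two strands.
This proves (3).
Thus $h$ extends to a coloring of $T$.
Its boundary function defines the curves of $F$ on the outer sphere, which proves (1).

We have just seen that cut disks meet only the spheres of degenerate vertices. The same holds from below.
Each curve on such a sphere consists of one upper arc and one lower arc with the same endpoints.
So the upper and lower cut disks correspond bijectively.
If there are $m$ of each, and the outer hemisphere has $w$ arcs, then $d_+=d_-=w+m$.
On the other hand $u_\pm(h)\ge w$ and $u_\pm(1_C)\ge1$.
Finally, the number of arcs in each hemisphere is the sum of the values of $w_P$ for $h$ and for the $1_C$.
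Now (4) follows from \eqref{euler}.
\end{proof}

\begin{lemma}\label{toroidal}
Suppose that $F$ meets the toroidal piece $P$.
Then $F\cap H_\pm$ consists of meridian disks, so that $\tau$ is a line with vertex set $\Z$.
There is a coloring $\rho$ of $K$ whose colors on $P$, read from above, are the values of $c$.
Moreover $\varepsilon=1$ and $\chi(F\cap P)=\chi_P(\rho)$.
\end{lemma}

\begin{proof}
By (N2), each component of $F\cap H_+$ is a meridian disk, or a boundary-parallel disk or annulus.
Suppose that there is a boundary-parallel component.
An outermost one is parallel to a disk or annulus $R\subset\partial H_+$ whose interior misses $F$.
Every properly embedded arc in $R$ is compressing.
So by (N3), $R$ contains no strip between two consecutive arcs of a hemisphere.
Since $\partial R$ meets some hemisphere, $R$ contains one of the two end parts of that hemisphere, and hence an edge of $\Gamma$.

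By Lemma \ref{planar} (1), the curves on each sphere have the slope of the inserted tangle.
So at a degenerate vertex the two strands miss $F$.
At a non-degenerate vertex whose sphere meets $F$, the over edges end in strips.
Hence if an edge in $R$ is over at a crossing, the whole hemisphere there lies in $R$.
By Lemma \ref{maximum} (1), $R$ contains the whole basic diagram.
This is impossible, because that diagram is cellular.
The same argument applies to $H_-$.

Let $t$ be the core of $H_+$, oriented so that it translates $\tau$ by $d_+$.
Let $X$ be the complement of $K$ and the core of $H_-$.
The Wirtinger presentation of $\pi_1(P\cap X)$ has as generators $t$ and a meridian $x_e$ for each lifted edge $e$.
Its relations are $x_{te}=tx_et^{-1}$ and one relation at each vertex.
Send $t$ to the translation by $d_+$, and $x_e$ to the reflection about $c(e)$.
By Lemma \ref{tree} (1) and Lemma \ref{planar} (1), the values of $c$ at each vertex form a boundary function of the inserted tangle.
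So the relations hold, and the assignment extends to a homomorphism $\rho:\pi_1(X)\to\mathrm{Isom}(\R)$.

It remains to show that $\rho$ kills the boundary $\gamma$ of a disk of $F\cap H_-$.
As in the construction of level surfaces, $c$ gives a section of the flat bundle over the spheres and faces of $P$ that takes half-integer values along $F$.
The curve $\gamma$ lies in these spheres and faces, so $\rho(\gamma)$ has a fixed point.
The linking number of $t$ with $K$ is even, by the proof of Lemma \ref{nullity}.
So the orientation character of $\rho$ is the linking number with $K$ mod $2$.
Since $\gamma$ bounds a disk in $S^3-K$, the isometry $\rho(\gamma)$ preserves orientation, and hence it is the identity.

Thus $\rho$ is a coloring of $K$ with $u_+=d_+>0$, and $\varepsilon=1$.
The same construction from below gives a coloring with $u_-=d_-$.
Since $\varepsilon=1$, the two colorings differ on $P$ by an affine map of $\R$.
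They define the same non-empty family of curves on the spheres, so this map is an isometry.
Hence $u_\pm(\rho)=d_\pm$, and \eqref{euler} gives the last assertion.
\end{proof}

\subsection{Recursively alternating knots and links}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{nullity}, \ref{planar} and \ref{toroidal} give the following for a normal surface $F$.
\begin{enumerate}
\item[(**)] If $\varepsilon=0$, then $F$ misses the top. If $k(P)=0$ and $F$ misses the outer sphere of $P$, then $F$ misses $P$.
\end{enumerate}

(1) If $\nu=0$, then $\varepsilon$ and all $k(P)$ vanish.
Applying (**) from the top down, we see that every normal surface is empty.
By Lemma \ref{normal} there is no m-essential closed surface.
The converse is Lemma \ref{even} (2).

\medskip
(2) By (1) and Lemma \ref{even} (2), uniqueness implies $\nu=1$.
Assume that $\nu=1$, and let $F$ be a connected normal surface.

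\begin{claim}\label{unique}
$F$ is a level surface of a primitive coloring $\rho$, and each face contains at most one arc at each level.
Moreover $\chi(F\cap P)=\chi_P(\rho)$ for each piece $P$.
\end{claim}

\begin{proof}
Either $\varepsilon=1$ and all $k(P)$ vanish, or $\varepsilon=0$ and there is just one piece $P_1$ with $k(P_1)\neq0$, and $k(P_1)=1$.
In the second case $F$ misses the outer sphere of $P_1$, by (**).
Then $c$ takes at most two values on $P_1$, so $\tau$ is a segment and the functions $1_C$ are all equal.

Color $P_1$ by $\sum_C1_C$, and the other planar pieces by $h$.
Color the toroidal piece by $c$ if $F$ meets it, and by $0$ otherwise.
In each piece met by $F$, the tree $\tau$ is a segment or a line, and the color is the position along it.
So $F$ lies at the half-integer levels.
The two boundary functions on a sphere define the same curves, and hence differ by a map $x\mapsto\pm x+m$ with $m\in\Z$.
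Adjusting the colorings by such maps from the top down, we obtain an integral coloring $\rho$ of $K$ that has $F$ as a level surface.
The statement about faces is Lemma \ref{tree} (3).
Lemmas \ref{planar} and \ref{toroidal} give $\chi(F\cap P)\le\chi_P(\rho)$, and Lemma \ref{level} gives the reverse inequality.

Suppose that $\rho$ is not primitive.
After a translation, all colors lie in $n\Z$ for some $n\ge2$.
Some boundary function is nonconstant, so for some $j$ the surface $F$ has arcs at both levels $jn+\frac12$ and $jn+\frac32$.
These levels are inequivalent under the group generated by the reflections about $n\Z$, which contains the image of $\rho$.
This contradicts the connectedness of $F$.
\end{proof}

Since $\nu=1$, a primitive coloring is unique up to $x\mapsto\pm x+m$.
It determines the curves on the spheres.
By Claim \ref{unique} it also determines the arcs in the faces, and hence the disks in each $H_\pm$.
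So all connected normal surfaces are isotopic, and have Euler characteristic $\chi(\rho)$.
If $K$ is non-split, (2) now follows from Lemma \ref{normal}.

Suppose that $K$ is split.
By Lemma \ref{normal}, all m-essential closed surfaces have the same genus, so they are spheres.
Write $K$ as a split union of $K'$ and $K''$.
Then $1=\nu(K')+\nu(K'')+1$, so both links have nullity zero and are non-split.
The essential sphere in a connected sum of two irreducible 3-manifolds is unique up to isotopy, which completes (2).

\medskip
(3) and (4).
Let $\rho$ be a nonconstant integral coloring with $\chi(\rho)\ge0$.
By Lemma \ref{level}, a level surface of $\rho$ has a component that is a nontrivial sphere or torus, and it has a nontrivial sphere if $\chi(\rho)>0$.
With Lemma \ref{even} (1), this gives the ``if'' parts.
The ``only if'' parts follow from Lemma \ref{normal} and the next claim, after clearing denominators.
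For (4), note that $\chi\le0$ on all integral colorings of a non-split link.

\begin{claim}
For every non-empty normal surface $F$, there are nonconstant colorings $\rho_1,\dots,\rho_s$ of $K$, with $s\ge1$ and with rational colors, such that $\chi(F)\le\sum\chi(\rho_i)$.
\end{claim}

\begin{proof}
For each tangle $T$ used in building $K$, let $n(T)$ be the number of curves of $F$ on its boundary.
When $n(T)>0$, we define inductively a coloring $\rho_T$ of $T$ whose boundary function has primitive linear part.
On the piece of $T$ it is $h/n(T)$.
We extend it over each inserted tangle $T_v$ by a constant if the boundary function there is constant, and otherwise by the appropriate affine image of $\rho_{T_v}$.
In the latter case $n(T_v)>0$, so this makes sense.
Let $e(T)$ be the sum of $\chi_P(\rho_T)$ over all pieces $P$ in $T$. Put $e(T)=0$ if $n(T)=0$.

Let $P$ be the piece of $T$, and let $C\subset H_+$ be a cut disk.
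Extend $1_C$ over the $T_v$ by the same rule, and by zero outside $T$.
This gives a nonconstant coloring $\rho_C$ of $K$.
On the boundary of $T_v$, the numbers of standard curves defined by $h$ and by the various $1_C$ add up to $n(T_v)$.
So Lemma \ref{planar} (4) gives
\[
\chi(F\cap P)+\sum_vn(T_v)e(T_v)\ \le\ n(T)e(T)+\sum_C\chi(\rho_C).
\]

If $F$ meets the top, we get one more nonconstant coloring $\rho_0$.
In type I we start from the function $\ell$ of the curves on the common sphere, which is a boundary function on both sides by Lemma \ref{planar} (1).
In type II we start from the coloring of the top in Lemma \ref{toroidal}.
We extend by the same rule.
Then $\chi(\rho_0)$ is the Euler characteristic of the part of $F$ in the top, plus the sum of $n(T)e(T)$ over the tangles adjacent to the top.

When we add these relations, all terms $n(T)e(T)$ cancel, and we obtain the stated inequality.
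If $F$ missed the top and had no cut disk, it would miss every piece, by induction from the top down.
So $s\ge1$.
\end{proof}

(5) Let $F=F_1\cup\dots\cup F_r$ be the union of such a family, with $r\ge1$.
By Lemma \ref{normal} we may assume that $F$ is normal.
For $a\in\Q^r$, give each disk, arc and curve of $F_i$ the weight $a_i$.
In each piece met by $F$, call a vertex of $\tau$ {\em marked} if it is a value of $c$.
All leaves are marked, by Lemma \ref{tree} (2).
Form a tree $\bar\tau$ by erasing the unmarked vertices of degree two and adding the weights of the merged edges.
We say that $a$ {\em vanishes on} $P$ if $F$ misses $P$ or all edges of $\bar\tau$ have weight zero.

By Lemma \ref{tree} (3), a disk meets a face if and only if it separates the values of $c$ on the edges of that face.
It then meets the face in one arc, whose two sides are determined by this separation.
So the disks that form one edge of $\bar\tau$ have parallel arcs.
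Hence, if $a$ vanishes on $P$, each parallel class of arcs in a face has total weight zero.
The curves on each sphere of $P$ then have total weight zero as well.

\begin{claim}\label{injective}
If $a$ vanishes on every piece, then $a=0$.
\end{claim}

\begin{proof}
We may assume that $a$ is integral.
Let $F^+$ consist of $a_i$ parallel copies of each $F_i$ with $a_i>0$.
Let $F^-$ consist of $-a_i$ copies of each $F_i$ with $a_i<0$.
These surfaces have the same number of arcs in each parallel class of each face.
Those numbers and the slopes determine the curves on the spheres, and hence the disks.
So $F^+$ and $F^-$ are isotopic.
Since the $F_i$ are pairwise non-isotopic, both surfaces are empty.
\end{proof}

\begin{claim}\label{equations}
There is a system of at most $2\nu-1$ homogeneous linear equations that forces $a$ to vanish on every piece.
\end{claim}

\begin{proof}
We first make an observation about weighted distances.
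All curves on a sphere cross a given side equally often.
So, along the segment of a hemisphere, the weighted positions of the four values of $c$ are again the values of an affine function.
Its linear part is that of $\pm\ell$, multiplied by the average weight of the curves.

If $F$ meets the top, we impose one equation there.
In type I, it says that the curves on the common sphere have total weight zero.
In type II, it says that the disks in the solid torus $H_+$ have total weight zero.
The weighted position along $\tau$ then descends to a balanced function on the basic diagram.
This function is constant by Lemma \ref{maximum}, so $a$ vanishes on the top.

We now proceed downward.
Let $P$ be a planar piece met by $F$, and suppose that the curves on its outer sphere have total weight zero.
Let $h_a$ be the weighted position along $J$, measured from the chosen end.
Composed with $c$ and the projection to $J$, it is an admissible function, by the observation and the proof of Lemma \ref{planar} (3).
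It is zero at the outer sphere.
By Lemma \ref{maximum}, $h_a$ is therefore zero at every vertex marked by a non-closed component.
We impose the equation $h_a=0$ at each remaining vertex of $\bar\tau$ on $J$.
We also require each edge of $\bar\tau$ outside $J$ to have weight zero.
Then $a$ vanishes on $P$.

Let us count these equations.
Consider a branch of $\bar\tau$ attached to $J$, with $j$ marked vertices outside $J$.
It has at most $2j-1$ edges, and each of these $j$ vertices is marked by a closed component.
Each vertex of $J$ at which we imposed an equation is marked by a closed component or carries a branch.
So we have used at most $2k(P)$ equations.
If $F$ misses the outer sphere, then $J$ is a vertex that needs no equation and there is at least one branch.
In that case we have used at most $2k(P)-1$.

If $F$ meets the top, then $\varepsilon=1$, and the total is at most $1+2\sum k(P)=2\nu-1$.
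Otherwise $F$ meets some planar piece but not its outer sphere, and the total is at most $2\sum k(P)-1\le2\nu-1$.
\end{proof}

Claims \ref{injective} and \ref{equations} give $r\le2\nu-1$.

It remains to show that the bound is attained.
Let $T$ be the sum of the rational tangles of slopes $1/2$ and $2/3$.
It has no loops, and $\nu(T)=0$.
It has an integral coloring whose increments along the sides are $(3,6)$ and $(4,6)$ on the inner spheres, and $(7,6)$ on the outer sphere.
The three pieces of $T$ contribute
\[
(13+13-13-9-10)+3+2=-1
\]
to $\chi$.
Apply a homeomorphism so that $T$ has slope $\infty$.
For $m\ge2$, let $K_m$ be the numerator closure of the sum of $m$ copies of $T$.
This is an algebraic link with $m$ components, one between each two consecutive copies.
By Lemma \ref{nullity}, $\nu(K_m)=m-1$.
Applying Claim \ref{unique} to $K_2$, we see that $T$ contains a once-punctured torus $U$ with boundary slope $\infty$, all of whose loops have even linking number with $T$.

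For an integral coloring of $K_m$, let $n_i$ be the number of standard curves on the boundary of the $i$th copy of $T$.
That copy contributes $-n_i$ to $\chi$.
In the piece outside the copies, the colors form a cyclic sequence with consecutive differences $\pm n_i$.
So $u_\pm\le\frac12\sum n_i$ there, and this piece contributes at most $0$.
Thus $\chi<0$ on nonconstant integral colorings.
By (3) and (4), $K_m$ is non-split and has no m-essential torus.

Take a triangulated polygon with vertices $1,\dots,m$; for $m=2$ take a single segment.
For each of its $2m-3$ edges $ij$, draw arcs joining the $i$th and $j$th spheres in the two faces that meet all $m$ spheres, symmetrically and disjointly.
The two arcs for $ij$ give an upper and a lower disk, and these form an annulus.
Capping the annuli with parallel copies of $U$ gives disjoint even surfaces $F_{ij}$ of genus two.

Each $F_{ij}$ meets the $i$th sphere in a single essential curve, so it is nontrivial.
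By Lemma \ref{even} (1) it is incompressible, and hence m-essential.
These surfaces partition the components of $K_m$ in different ways, so no two are isotopic.
Their number is $2m-3=2\nu(K_m)-1$.
\end{proof}

\end{document}
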